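# Profile complexity of minor-free graphs by counting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaudou, Bok, Foucaud, Quiroz and Raymond proved that the vertices of a $K_h$-minor-free graph have at most $h^{O(h)}r^{3h-3}k$ distinct distance-$r$ profiles on any set of $k$ vertices. We give a short, self-contained proof of the stronger bound $h^{O(h)}r^{2h-2}k$. It uses no generalised colouring numbers and no decomposition of the graph. We also give a short proof of their bound for graphs of treewidth $t$, and determine the neighbourhood complexity of these graphs up to a factor depending on $t$.

## 1. Introduction

Graphs are finite, simple and nonempty. The *$r$-profile* of a vertex $v$ on a set $A\subseteq V(G)$ is the vector $(\operatorname{dist}(v,a))_{a\in A}$, with entries larger than $r$ replaced by $\infty$. Taking maxima over all sets $A$ of $k$ vertices, define:

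- $\operatorname{pc}_r(G,k)$, the largest number of distinct $r$-profiles on $A$ other than $(\infty,\dots,\infty)$;
- $\operatorname{nc}_r(G,k)$, the largest number of distinct sets $\{a\in A:\operatorname{dist}(v,a)\le r\}$.

These are the *profile complexity* and the *neighbourhood complexity* of $G$. Clearly $\operatorname{nc}_r\le \operatorname{pc}_r+1$.

### Previous results

Reidl, Sánchez Villaamil and Stavropoulos [13] showed that $\operatorname{nc}_r$ is linear in $k$ in every class of bounded expansion. For $K_h$-minor-free graphs, Joret and Rambaud [9] proved $\operatorname{pc}_r=O_h(r^{h^2-1}k)$ and gave examples with $\operatorname{pc}_r=\Omega_h(r^{h-1}k)$. The best previous upper bound we know is the main theorem of Beaudou, Bok, Foucaud, Quiroz and Raymond [1]:
$$\operatorname{pc}_r(G,k)\le h^{O(h)}r^{3h-3}k\qquad(h\ge4,\ r\ge1).$$

For graphs of treewidth at most $t$, the same paper proves $\operatorname{pc}_r=O(t^{O(t)}r^{t+1}k)$. It asks for the order of $\operatorname{nc}_r$ in this class, where the lower bound is $\Omega_t(r^tk)$ [9, Corollary 37]. This question is still listed as open in [3].

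### What is new

Our main contribution is a simpler proof of the main theorem of [1], which also lowers the exponent.

**Theorem 1.** *Let $h\ge2$ and $r,k\ge1$. If $G$ has no $K_h$ minor, then*
$$\operatorname{pc}_r(G,k)\le (4h)^{4h}(r+1)^{2h-2}k .$$

Since $r+1\le 2r$, this bound is $h^{O(h)}r^{2h-2}k$. A separate short induction recovers the treewidth theorem of [1] and answers the question above.

**Theorem 2.** *Let $t,r,k\ge1$. If $G$ has treewidth at most $t$, then*
$$\operatorname{nc}_r(G,k)\le 12(6t+6)^t(r+1)^{t}k,\qquad \operatorname{pc}_r(G,k)\le 12(6t+6)^t(r+1)^{t+1}k .$$

Like [1], we follow the plan of Joret and Rambaud: find a few small *guarding sets* that intercept the short paths to $A$, and count the profiles on each by VC-dimension. The difficulty lies in finding the guarding sets.

In [1] they come from a vertex ordering that bounds the weak and strong colouring numbers simultaneously [6, 8]. That ordering rests on a decomposition of minor-free graphs into unions of geodesics, and on a bound for the weak colouring numbers of graphs of bounded treewidth. We replace this whole chain by two greedy choices (Lemma 4), using only that the minors of $G$ have bounded average degree. The number of guarding sets drops from $O_h(r^{h-1}k)$ to $O_h(k)$.

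Theorem 1 needs two textbook facts. Each is proved in a few lines in the appendix, so the proof depends on no outside result. A family $\mathcal F$ of sets *shatters* $Y$ if every subset of $Y$ has the form $F\cap Y$ with $F\in\mathcal F$.

**Fact A** (Sauer [14], Shelah [15]). *A family of more than $\sum_{i<h}\binom ni$ subsets of an $n$-set shatters some set of size $h$.*

**Fact B** (a weak form of a theorem of Mader [11]). *A graph with no $K_h$ minor has average degree less than $6h^2$.*

## 2. Proof of Theorem 1

A *ball* is specified by a centre $s$ and an integer radius $\rho\ge0$, and contains the vertices at distance at most $\rho$ from $s$. For a set $\mathcal B$ of balls, the *$\mathcal B$-type* of a vertex is the set of balls of $\mathcal B$ that contain it. Write $\mathcal B(S)$ for the set of all $(r+1)|S|$ balls with centre in $S$ and radius at most $r$. The $r$-profile on $A$ carries the same information as the $\mathcal B(A)$-type.

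If $S$ meets every path of length at most $r$ from $v$ to $a$, then for $\rho\le r$,
$$\operatorname{dist}(v,a)\le\rho\iff \operatorname{dist}(v,s)\le\rho-\operatorname{dist}(s,a)\ \text{ for some }s\in S. \tag{1}$$
The right-hand side depends on $v$ only through its $\mathcal B(S)$-type.

### Few balls give few types

The first lemma is known. It is a form of the VC-dimension bound of Chepoi, Estellon and Vaxès [5] and Bousquet and Thomassé [4]; see also [2, 9]. We prove it with a Voronoi partition.

**Lemma 3.** *In a graph with no $K_h$ minor, $n$ balls define at most $\sum_{i<h}\binom ni\le(n+1)^{h-1}$ types.*

*Proof.* Otherwise, by Fact A, there are balls $B_1,\dots,B_h$ such that for each $I\subseteq\{1,\dots,h\}$ some vertex $v_I$ lies in exactly those $B_i$ with $i\in I$. These balls share a vertex, so we may work in one component. Let $B_i$ have centre $s_i$ and radius $\rho_i$, and put
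$$f_i(x)=\operatorname{dist}(x,s_i)-\rho_i-\frac{i}{h+1}.$$
The numbers $f_1(x),\dots,f_h(x)$ are distinct, and $f_i(x)<0$ exactly when $x\in B_i$. Let $V_i$ be the set of vertices at which $f_i$ is the smallest of them.

At each step along a shortest path towards $s_i$, the function $f_i$ drops by $1$ and every other $f_l$ drops by at most $1$. So an inequality $f_i<f_l$ persists along such a path. As $v_{\{i\}}\in V_i$, it follows that $V_i$ contains $s_i$ and is connected.

At $v_{\{i,j\}}$, both $f_i$ and $f_j$ are smaller than every other $f_l$. Hence shortest paths from this vertex to $s_i$ and to $s_j$ stay in $V_i\cup V_j$, and some edge joins $V_i$ to $V_j$. Contracting $V_1,\dots,V_h$ gives $K_h$, a contradiction. ∎

### Linearly many small guarding sets

Step 1 below is the closure procedure of Drange et al. [7, Lemma 2.9]. Step 2 extends to longer paths a standard argument for counting neighbourhoods at distance one (see [12, Section 3]).

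**Lemma 4.** *Let $d,r,k$ be positive integers, and suppose that every minor of $G$ has average degree less than $d$. Let $A$ be a set of $k$ vertices. Then there are at most $(d+2)k$ sets, each of at most $3d^2r$ vertices, such that for every vertex $v$, one of these sets meets all paths of length at most $r$ from $v$ to $A$.*

*Proof.* We build a family of disjoint connected vertex sets, called *hubs*, starting with the $k$ singletons of $A$. A vertex in no hub is *free*. A path is *clear* if all its vertices except possibly the last are free. Let $\sigma_\ell(v)$ be the set of hubs that can be reached from $v$ by a clear path of length at most $\ell$. In particular, a vertex in a hub reaches only its own hub.

**Step 1: add hubs greedily.** While some free vertex $v$ has $|\sigma_{3r}(v)|\ge d$, take clear paths of length at most $3r$ from $v$ to $d$ different hubs, and make their free vertices a new hub. This hub is connected, has at most $3dr$ vertices, and is adjacent to at least $d$ older hubs.

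After $m$ rounds, contracting the hubs gives a minor with $k+m$ vertices and at least $dm$ edges. Thus $2dm<d(k+m)$, that is, $m<k$. So the process stops with fewer than $2k$ hubs, and then
$$|\sigma_{3r}(v)|<d\quad\text{for every free vertex }v. \tag{2}$$
The hubs are now fixed.

**Step 2: link the hubs greedily.** A *link* is a path of length at most $2r$ whose ends lie in different hubs and whose inner vertices are free. Choose a maximal set of links such that no two share an inner vertex or join the same pair of hubs.

The chosen links form the edges of a graph $H$ on the hubs, and $H$ is a minor of $G$. So $H$ has fewer than $dk$ edges. By repeatedly removing a vertex of minimum degree, we can order the hubs so that each has fewer than $d$ later neighbours in $H$.

Call the following sets of hubs *guards*:

- (a) each hub together with its later neighbours in $H$;
- (b) for each chosen link $P$ of length at least $2$, the set $\sigma_{3r}(z_P)$, where $z_P$ is a fixed middle vertex of $P$.

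There are at most $(d+2)k$ guards. By the ordering and by (2), each has at most $d$ hubs, so its union has at most $3d^2r$ vertices. These unions are our sets.

**Step 3: check.** On any path of length at most $r$ from $v$ to $A$, the first non-free vertex lies in a hub of $\sigma_r(v)$. So it suffices to show that $\sigma_r(v)$ is contained in a guard. We may assume that it is nonempty.

If $\sigma_r(v)$ is a clique of $H$, it is contained in the guard (a) of its earliest hub.

Otherwise there are clear paths $Q,Q'$ of length at most $r$ from $v$ to two hubs that are nonadjacent in $H$. Their union contains a link between these hubs. By maximality, this link shares an inner vertex $w$ with a chosen link $P$. Walk from $z_P$ to $w$ along $P$, and then back to $v$ along $Q$ or $Q'$. This walk has length at most $2r$ and uses only free vertices. Hence $\sigma_r(v)\subseteq\sigma_{3r}(z_P)$, which is a guard (b). ∎

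*Proof of Theorem 1.* Let $|A|=k$. By Fact B, Lemma 4 applies with $d=6h^2$. Assign to each vertex a set $S$ given by that lemma. By (1), two vertices assigned to $S$ with the same $\mathcal B(S)$-type have the same $r$-profile on $A$. Since
$$|\mathcal B(S)|+1\le 3d^2r(r+1)+1\le3d^2(r+1)^2,$$
Lemma 3 bounds the total number of profiles by
$$(d+2)k\,\bigl(3d^2(r+1)^2\bigr)^{h-1}.$$
Both $d+2=6h^2+2$ and $3d^2=108h^4$ are at most $(4h)^4$, and the theorem follows. ∎

**Remark.** The constant $(4h)^{4h}$ is crude. By the theorem of Kostochka [10] and Thomason [16], one may take $d=\Theta(h\sqrt{\log h})$. Using $\sum_{i<h}\binom ni\le(en/(h-1))^{h-1}$, valid for $n\ge h-1$, the same proof then gives the constant $(O(h\log h))^h$. For large $h$ this is smaller than the explicit constant $4^h(h-3)h^{2h-2}$ of [1]. We do not determine the optimal exponent of $r$, which lies between $h-1$ and $2h-2$.

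## 3. Proof of Theorem 2

Put $q=(t+1)(r+1)$ and $K=6(6q)^t$. We prove by induction on $n$ that

> *every set $\mathcal B$ of $n$ balls of radius at most $r$ in $G$ defines at most $K(n+1)$ types.*

Theorem 2 follows by taking $\mathcal B$ to be the $k$ balls of radius $r$ centred in $A$, and then $\mathcal B=\mathcal B(A)$.

As $G$ has no $K_{t+2}$ minor, Lemma 3 gives at most $(n+1)^{t+1}$ types. This settles the case $n<6q$, so assume $n\ge6q$. Define the *weight* of a vertex set as the number of balls of $\mathcal B$ centred in it. Fix a rooted tree-decomposition of width at most $t$, with bags $\beta(x)$. Every bag has weight at most $q$.

For a node $x$, let $D_x$ be the set of vertices that occur in bags below $x$ but not in $\beta(x)$. At the root this set has weight at least $n-q\ge2q$. Choose a deepest node $x$ for which $D_x$ has weight at least $2q$, and put $S=\beta(x)$.

The set $D_x$ is the union of the sets $(D_y\cup\beta(y))\setminus S$ over the children $y$ of $x$. Each of these has weight less than $3q$, and all its outside neighbours lie in $S$. Add them one at a time until the weight reaches $2q$. This gives a set $D$ of weight in $[2q,5q)$ whose outside neighbours all lie in $S$.

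Split $\mathcal B$ into the set $\mathcal B_1$ of balls centred in $D$ and the set $\mathcal B_2$ of the others. Every path between $D$ and its complement meets $S$, so (1) gives the following.

- For vertices in $D$, the $\mathcal B$-type is determined by the type for $\mathcal B_1\cup\mathcal B(S)$. These are fewer than $6q$ balls, so Lemma 3 gives at most $(6q)^{t+1}=Kq$ types.
- For vertices outside $D$, it is determined by the type for $\mathcal B_2\cup\mathcal B(S)$. These are at most $n-q$ balls, so induction gives at most $K(n-q+1)$ types.

The total is at most $K(n+1)$. ∎

## Appendix. The two textbook facts

*Proof of Fact A* (Pajor's induction). It suffices to show that every family $\mathcal F$ shatters at least $|\mathcal F|$ sets. This is clear if $|\mathcal F|\le1$. Otherwise take an element $x$ lying in some but not all members, split $\mathcal F$ according to $x$, and apply induction to both parts. Neither part shatters a set containing $x$. If both parts shatter $Y$, then $\mathcal F$ shatters both $Y$ and $Y\cup\{x\}$. So the two counts add. ∎

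*Proof of Fact B* (starting from Mader's contraction argument). Put $c=3h^2$. Given a graph of average degree at least $2c$, take a minimal minor with $|E|\ge c|V|$. It has $|E|=c|V|$ and no isolated vertex. Each of its edges lies in at least $c$ triangles, since otherwise we could contract that edge. So the neighbours of a vertex of minimum degree induce a graph $F$ with at most $2c$ vertices and minimum degree at least $c$.

Call two vertices of $F$ *far* if they have fewer than $h^2$ common neighbours in $F$. No three vertices are pairwise far, since their neighbourhoods would cover more than $3c-3h^2=2c$ vertices. It follows that there are $h$ vertices with no far pair. Indeed, if some vertex is far from $h$ others, take those; otherwise choose greedily, using $|V(F)|\ge h^2$.

Since $h+\binom h2\le h^2$, we can give each pair of these $h$ vertices its own common neighbour outside them. This is a subdivision of $K_h$. ∎
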